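# Six operations for generalized operads: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ward constructed an effective six operations formalism for admissible, degree-preserving morphisms of cubical Feynman categories. We determine exactly when such a formalism exists. The homotopy category of twisted operads over a finite Feynman category has a dualizing object if and only if the factorization complex of every non-invertible morphism has the rational homology of a sphere of its own dimension. We classify the dualizing objects and show that *every* morphism between such categories carries the six operations. For morphisms with unique lifting of factorizations we also give chain-level formulas and prove base change. The results apply to properads, which are not cubical, and show that props admit no such duality.

## 1. Introduction

Throughout, $k$ is a field of characteristic zero. Complexes are homologically graded and the Koszul sign rule is in force.

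A symmetric monoidal category is *co-closed* if each $A\otimes-$ has a left adjoint $\operatorname{cohom}(-,A)$. Put $D_\omega=\operatorname{cohom}(\omega,-)$. The object $\omega$ is *dualizing* if all the canonical maps $\eta_A:D_\omega D_\omega A\to A$ are isomorphisms.

Following [W, Definitions 2.1 and 2.5], a *six operations formalism* from $\mathcal B$ to $\mathcal C$ consists of adjunctions $f_*\dashv f^*$ and $f^!\dashv f_!$, with $f^*:\mathcal C\to\mathcal B$ strong monoidal, and a natural *projection formula*
$$B\otimes f_!A\cong f_!(f^*B\otimes A).$$
It is *effective* if $\mathcal C$ has a dualizing object $\omega$ such that $f^!\omega$ is dualizing.

### 1.1 Previous results

Let $f:\mathbb F_1\to\mathbb F_2$ be a morphism of Feynman categories [KW1]. Let $f^*$ be restriction of operads and $f_*$ its left adjoint. Ward proved the following [W, Theorems A and B].

* If $f$ is *admissible*, meaning faithful and subject to two factorization axioms, then $(f_*,f^*)$ extends to a six operations formalism.
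* If in addition both categories are *cubical* and $f$ *preserves degree*, the formalism descends to an effective one on homotopy categories. The duality is the Feynman transform $D$, and $Df_!\cong f_*D$ and $f^!D\cong Df^*$.

In [W, §1.2] he proposes loosening the conditions on the categories and on the morphisms. To my knowledge these hypotheses have not been weakened since.

The closest later results are these.

* Kaufmann and Ward proved that cubical Feynman categories are Koszul [KW2].
* Powell studied the passage between dioperads and cyclic operads in detail [P].
* Bar–cobar duality is known for algebras over linear $\infty$-operads [HM]. It takes values in coalgebras over a cooperad, and does not say when there is an internal duality.
* For a finite poset $P$, Aoki proved that the pairing $\operatorname{holim}(A\otimes B)$ on diagrams is perfect exactly when every $P_{<x}$ is Gorenstein\* [A]. This concerns unary operations, no automorphisms, and one prescribed candidate for $\omega$, the constant diagram.

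### 1.2 New results

As in [W], vertices have finite automorphism groups, and a morphism of Feynman categories has finitely many isomorphism classes of vertices over each vertex.

An *$n$-chain* of a morphism $p$ is a factorization $p=p_1\circ\dots\circ p_n$ into non-invertible morphisms. The $n$-chains form a groupoid $\mathrm{Ch}_n(p)$, whose isomorphisms act on the intermediate objects.

Call $\mathbb F$ *finite* if, for each vertex $v$, the category $\mathbb F\downarrow v$ has finitely many isomorphism classes and the chains with target $v$ have bounded length. Reduced operads and stable cyclic and modular operads are examples.

For non-invertible $p$, let $\ell(p)$ be the greatest length of a chain of $p$. Let $\Delta_p$ be the semi-simplicial set whose $(n-2)$-simplices are the isomorphism classes of $n$-chains, $n\ge2$. Its face maps compose adjacent terms. It has dimension $\ell(p)-2$.

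**Definition.** $\mathbb F$ is *spherical* if it is finite and, for every non-invertible morphism $p$,
$$\widetilde H_*(\Delta_p;k)\cong\widetilde H_*(S^{\ell(p)-2};k),\qquad\text{where } S^{-1}=\varnothing .$$

The Feynman transform of a modular operad is a twisted modular operad [GK], so we allow *twists* $L$ (see §2.2). Let $\mathcal H(\mathbb F,L)$ be the homotopy category of $L$-twisted dg $\mathbb F$-operads with finite-dimensional homology at each vertex. Let $\mathcal H(\mathbb F)$ be the symmetric monoidal category obtained by letting $L$ vary.

**Theorem A.** *Let $\mathbb F$ be a finite Feynman category. Then $\mathcal H(\mathbb F)$ is co-closed, and it has a dualizing object if and only if $\mathbb F$ is spherical.*

*In that case there are a canonical twist $K_{\mathbb F}$ and a canonical dualizing object $\omega_{\mathbb F}\in\mathcal H(\mathbb F,K_{\mathbb F})$. Up to isomorphism, the dualizing objects are exactly the $\omega_{\mathbb F}\otimes\Lambda$, where $\Lambda$ assigns to each vertex a one-dimensional graded representation of its automorphism group.*

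We write $K_i,\omega_i$ for the data of $\mathbb F_i$, and $D$ for the resulting dualities.

**Theorem B.** *Let $f:\mathbb F_1\to\mathbb F_2$ be any morphism of spherical Feynman categories, and put $K_f=K_1\cdot f^*K_2^{-1}$. For each twist $L$ of $\mathbb F_2$ there are adjunctions*
$$f_*:\mathcal H(\mathbb F_1,f^*L)\rightleftarrows\mathcal H(\mathbb F_2,L):f^*,\qquad f^!:\mathcal H(\mathbb F_2,L)\rightleftarrows\mathcal H(\mathbb F_1,K_f\cdot f^*L):f_!$$
*with the following properties.*

1. *The projection formula holds.*
2. *$f^!\omega_2\cong\omega_1$, $\;Df_!\cong f_*D$, $\;f^!D\cong Df^*$, and $(gf)_!\cong g_!f_!$.*
3. *If $f$ reflects isomorphisms, then $H(f_!A)$ is induced from $H(A)$ along the map of vertex groupoids.*

These two theorems settle the existence problem in Ward's own terms, for any choice of allowed twists. Let $\Pi$ be a Picard groupoid with a symmetric monoidal functor $\pi\mapsto L_\pi$ to the twists of $\mathbb F_2$. Let $\mathcal C$ be the category of pairs $(\pi,A\in\mathcal H(\mathbb F_2,L_\pi))$, and $\mathcal B$ the category of pairs $(\pi,A\in\mathcal H(\mathbb F_1,f^*L_\pi))$. Trivial $\Pi$ gives the untwisted categories.

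**Corollary.** *Let $f$ be a morphism of finite Feynman categories. Then $(f_*,f^*)$ extends to an effective six operations formalism from $\mathcal B$ to $\mathcal C$ if and only if both of the following hold:*

* *$\mathbb F_1$ and $\mathbb F_2$ are spherical;*
* *up to coboundaries, $K_2$ is some $L_\pi$ and $K_1$ is some $f^*L_{\pi'}$.*

We also remove faithfulness from the chain-level part of Ward's theorem. Let $\mathrm{Fact}(p)$ be the groupoid of all factorizations $p=qr$, and let $G(Y)$ be the maximal subgroupoid of $\mathbb F\downarrow Y$.

A morphism $f$ has *unique lifting of factorizations* (is *ULF*) if each $\mathrm{Fact}(p)\to\mathrm{Fact}(fp)$ is an equivalence. It has *finite fibres* if the homotopy fibres of each $G(Z)\to G(fZ)$ are essentially finite. This is automatic when $\mathbb F_1$ is finite or $f$ is faithful.

**Theorem C.** *Let $f$ be a ULF morphism with finite fibres between arbitrary Feynman categories. Every admissible morphism is of this kind.*

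1. *There is an explicit right Quillen functor $f_!$ from $f^*L$-twisted $\mathbb F_1$-operads to $L$-twisted $\mathbb F_2$-operads. It satisfies the projection formula, and it is Ward's functor when $f$ is admissible.*
2. *If $\mathbb F_2$ is spherical, so is $\mathbb F_1$, and $K_f$ is trivial. On levelwise finite-dimensional operads there are chain-level isomorphisms $Df_!\cong f_*D$ and $f^!D\cong Df^*$. In particular $f_!$ induces the functor of Theorem B.*
3. *Let $g:\mathbb F_2'\to\mathbb F_2$ be any morphism. Let $f'$ and $g'$ be the projections of the 2-fibre product $\mathbb F_2'\times_{\mathbb F_2}\mathbb F_1$ to $\mathbb F_2'$ and $\mathbb F_1$. Then $g^*f_!\cong f'_!g'^*$. If $\mathbb F_2$ and $\mathbb F_2'$ are spherical, then also $f^*g_!\cong g'_!f'^*$ on homotopy categories.*

**On finiteness.** The duality statements of [W] also need finiteness conventions such as ours. Biduality fails for a complex with an infinite-dimensional homology group. Moreover, the Feynman category of non-unital associative algebras is cubical but not finite. For it, the Feynman transform of the monoidal unit is $x\,k[x]$ with $dx=-x^2$, which is acyclic and so not dualizing.

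**Sources of ideas.** Maps out of a Feynman transform were described by a master equation in [B, KW1]. Proposition 4.1 adapts the comparison argument for twisting morphisms [LV, §2.3]. Duality is proved first for non-monoidal functors also in [HM]. Factorization spaces compute Ext groups of category algebras in [FL]. Groupoid integration and ULF functors come from the theory of incidence algebras [GKT]. The formula $f_!\simeq Df_*D$ appears in [W] for admissible $f$.

## 2. Preliminaries

### 2.1 Feynman categories and integration

Let $\mathbb V$ be the groupoid of vertices. We use the axioms of a Feynman category in the following form:

* $\mathrm{Iso}(\mathbb F)$ is the free symmetric monoidal groupoid on $\mathbb V$;
* the tensor product gives equivalences $\prod_i(\mathbb F\downarrow v_i)\simeq\mathbb F\downarrow\bigotimes_i v_i$.

Thus $G(Y\otimes Y')\simeq G(Y)\times G(Y')$ and $\mathrm{Fact}(p\otimes p')\simeq\mathrm{Fact}(p)\times\mathrm{Fact}(p')$. An *operation* is a morphism whose target is a vertex.

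If $\mathbb F$ is finite, all $G(Y)$, $\mathrm{Fact}(p)$ and $\mathrm{Ch}_n(p)$ are essentially finite. The *height* $h(Y)$ is the greatest length of a chain with target $Y$. It is additive under $\otimes$, and non-invertible morphisms strictly raise it. So a composite is invertible only if its factors are, and all morphisms between isomorphic objects are invertible.

We put $\ell(p)=0$ for invertible $p$. A morphism with $\ell=1$ is *indecomposable*. A chain of indecomposables is *saturated*. Every chain can be refined to a saturated one.

For an isomorphism-invariant function $\varphi$ on an essentially finite groupoid $\mathcal G$, put
$$\int_{\mathcal G}\varphi=\sum_{[x]}\frac{\varphi(x)}{|\mathrm{Aut}\,x|}.$$
The orbit–stabilizer formula gives *Fubini's rule*: given a functor $\mathcal G\to\mathcal G'$, one may integrate first over the homotopy fibres and then over $\mathcal G'$. For example,
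$$\int_{(q:Z\to Y)\in G(Y)}\ \int_{r\in G(Z)}\;=\;\int_{p\in G(Y)}\ \int_{(q,r)\in\mathrm{Fact}(p)}.\tag{1}$$

### 2.2 Twists, modules and operads

A *twist* $L$ is a symmetric monoidal category $\mathbb F^L$, enriched in graded vector spaces, with the same objects as $\mathbb F$ and with
$$\mathbb F^L(X,Y)=\bigoplus_{p:X\to Y}L_p .$$
Each $L_p$ is a graded line. Composition and tensor product restrict to isomorphisms $L_q\otimes L_r\to L_{qr}$ and $L_p\otimes L_{p'}\to L_{p\otimes p'}$. The part supported on isomorphisms is identified with $k[\mathrm{Iso}\,\mathbb F]$ as a symmetric monoidal category. For modular operads these are the cocycles of [GK].

Twists can be pulled back. They form a Picard groupoid under $(LM)_p=L_p\otimes M_p$, whose canonical isomorphisms we suppress.

An *$L$-module* is a dg functor from $\mathbb F^L$ to complexes. An *$L$-operad* is a strong symmetric monoidal one. Either is *finite* if all its values have finite total dimension. The objectwise tensor product of an $L$-module and an $M$-module is an $LM$-module, and likewise for operads.

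The category $\mathrm{Op}(\mathbb F,L)$ of $L$-operads is the category of algebras over a coloured operad in graded vector spaces. It is therefore locally presentable, with limits and filtered colimits computed at vertices. It is a model category whose weak equivalences and fibrations are the levelwise quasi-isomorphisms and surjections [H, §2.6].

We write $[-,-]$ for morphisms in $\mathcal H(\mathbb F,L)$. A morphism in $\mathcal H(\mathbb F)$ is an isomorphism of twists together with such a morphism.

A $\mathbb V$-module $E$ extends multiplicatively to $\mathrm{Iso}\,\mathbb F$. The free $L$-operad on $E$ is
$$T_LE(Y)=\operatorname*{colim}_{(r:X\to Y)\in G(Y)}L_r\otimes E(X).\tag{2}$$
The same formula gives the free $L$-*module* on any functor $E$ on $\mathrm{Iso}\,\mathbb F$. So a free operad is also free as a module.

Let $\Lambda$ be a $\mathbb V$-module of graded lines. It defines the *coboundary* twist $(\partial\Lambda)_p=\mathrm{Hom}(\Lambda(X),\Lambda(Y))$ for $p:X\to Y$. Tautologically $\Lambda$ is a $\partial\Lambda$-operad, and it is invertible under $\otimes$.

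### 2.3 Models

From here through §6, all Feynman categories are finite.

Let $\mathrm{triv}\,E$ be the operad with underlying $\mathbb V$-module $E$ on which non-invertible morphisms act by zero. The left adjoint $Q$ of $\mathrm{triv}$, the functor of indecomposables, is left Quillen. An operad is *quasi-free* if it has the form $(TW,d)$ for a graded $\mathbb V$-module $W$. It is *minimal* if moreover $d$ induces zero on the indecomposables $W$.

**Lemma 2.1.** *Quasi-free operads are cofibrant. Every object of $\mathcal H(\mathbb F,L)$ has a finite minimal model.*

*Proof.* The decomposable part of $TW(v)$ involves only generators of height less than $h(v)$. So $(TW,d)$ is built, one height at a time, by pushouts along maps $TE\to T(\mathrm{Cone}\,E)$. These maps are cofibrations because the algebras $k[\mathrm{Aut}\,v]$ are semisimple.

Given $A$, suppose that $\varphi:M\to A$ is a quasi-isomorphism at vertices of height $<j$, where $M$ is finite, minimal and generated in heights $<j$. For each $v$ of height $j$ put $W(v)=H(\mathrm{Cone}\,\varphi_v)$, which is finite-dimensional. Choose equivariant cycle representatives $w\mapsto(m_w,a_w)$, with $dm_w=0$ and $da_w=\varphi(m_w)$.

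Adjoin $W(v)$, with $dw=m_w$ and $\varphi(w)=a_w$. This changes nothing in heights $<j$. It replaces $M(v)$ by $M(v)\oplus W(v)$, on which $\varphi$ is a quasi-isomorphism. Now take the union over $j$. ∎

**Lemma 2.2.** *If $A$ is a finite operad, then $A\otimes-$ is right Quillen. Its left adjoint sends $M=(TW,d)$ to a quasi-free operad $\operatorname{cohom}(M,A)$ with complex of indecomposables $QM\otimes A^*$. For finite $E$ we have $\operatorname{cohom}(M,\mathrm{triv}\,E)=T(QM\otimes E^*)$. The category $\mathcal H(\mathbb F)$ is co-closed.*

*Proof.* The functor $A\otimes-$ preserves limits, filtered colimits, surjections and quasi-isomorphisms, so it is right Quillen. Its left adjoint sends $TW$ to $T(W\otimes A^*)$ and preserves the pushouts in Lemma 2.1. Both formulas involving $QM$ follow by adjunction from $B\otimes\mathrm{triv}\,E=\mathrm{triv}(B\otimes E)$. The last claim follows by using finite minimal models. ∎

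## 3. Reduction to a linear problem

### 3.1 Twisting data

A *twisting datum* is a twist $K$ together with elements $\kappa_p\in K_p$ of degree $-1$, possibly zero, satisfying:

* **(T1)** $\kappa_{\sigma p\tau}=\sigma\kappa_p\tau$ for isomorphisms $\sigma,\tau$.
* **(T2)** $\kappa_{p\otimes\mathrm{id}}=\kappa_p\otimes\mathrm{id}$, and $\kappa_{p\otimes p'}=0$ if neither $p$ nor $p'$ is invertible.
* **(T3)** $\int_{(q,r)\in\mathrm{Fact}(p)}\kappa_q\kappa_r=0$ for all $p$.

For degree reasons $\kappa$ vanishes on isomorphisms. A family satisfying (T1) and (T2) is the same as an equivariant family indexed by operations.

For a $K$-module $N$, let $\Gamma(N)$ be the graded space of isomorphism-invariant families $x_Y\in N(Y)$, indexed by all objects $Y$. Put
$$(\delta x)_Y=dx_Y+\int_{(r:X\to Y)\in G(Y)}\kappa_r\,x_X .$$
By (1) and (T3), $\delta^2=0$.

Suppose that $N$ is an operad. An invariant degree-zero family $(x_v)$ on vertices extends multiplicatively to all objects, and (T2) gives
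$$(\delta x)_{Y\otimes Y'}=(\delta x)_Y\otimes x_{Y'}+x_Y\otimes(\delta x)_{Y'}.\tag{3}$$
Let $\mathrm{MC}(N)$ be the set of such families with $\delta x=0$. By (3), it suffices to impose this equation at vertices.

Let $\mathbf 1$ be the $\mathbb V$-module with constant value $k$, with generators $1_v$.

**Lemma 3.1.** *The differentials making $T_K\mathbf 1$ a dg operad correspond bijectively to the twisting data $(K,\kappa)$, by*
$$d1_v=-\int_{(p:X\to v)\in G(v)}\kappa_p1_X.$$
*The resulting operad $\omega_\kappa$ satisfies $\mathrm{Hom}(\omega_\kappa,N)=\mathrm{MC}(N)$.*

*Proof.* Identify invariants with coinvariants in (2). Then every derivation of degree $-1$ has the stated form, for a unique $\kappa$ satisfying (T1) and (T2). By (3), the same formula gives $d1_Y$ for every object $Y$. Hence by (1),
$$d^21_Y=-\int_{p\in G(Y)}\Big(\int_{\mathrm{Fact}(p)}\kappa_q\kappa_r\Big)1_X .$$
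The inner integral is an invariant element of $K_p$. So $d^2=0$ is equivalent to (T3). The last statement is immediate. ∎

### 3.2 Duality for modules

Fix a twisting datum $(K,\kappa)$ and twists $L,M$ with $LM=K$. For a finite $L$-module $A$, let $DA$ be the free graded $M$-module on $X\mapsto A(X)^*$. Let
$$\varepsilon_Y\in A(Y)\otimes A(Y)^*\subset(A\otimes DA)(Y)$$
be the canonical element.

The equation $\delta\varepsilon=0$ reads
$$(1\otimes d)\varepsilon_Y=-(d\otimes1)\varepsilon_Y-\int_{G(Y)}\kappa_r\varepsilon_X .$$
It prescribes $d$ equivariantly on the generators, and so defines a unique graded module endomorphism $d$ of $DA$ of degree $-1$. By (T3) we have $\delta^2=1\otimes d^2$, so $\delta\varepsilon=0$ forces $d^2=0$.

For each $M$-module $N$ we obtain an isomorphism of complexes
$$\underline{\mathrm{Hom}}(DA,N)\xrightarrow{\ \cong\ }\Gamma(A\otimes N),\qquad\varphi\mapsto(1\otimes\varphi)\varepsilon .\tag{4}$$
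It is bijective by freeness, and it is a chain map because $\delta\varepsilon=0$.

The functor $D$ is exact and preserves finiteness. Under (4), the flip of $\varepsilon$ in $\Gamma(DA\otimes A)$ defines a natural map $\eta_A:DDA\to A$.

Now let $A$ be an operad. By (2), the graded module $DA$ underlies the free operad $T_M(A^*)$, and $\varepsilon$ is multiplicative. Consider the derivation prescribed by $\delta\varepsilon=0$ at vertices. By (3) it satisfies this equation at all objects, so it equals $d$. Thus $DA$ is a quasi-free operad, and for operads $B$,
$$\mathrm{Hom}_{\mathrm{Op}}(DA,B)=\mathrm{MC}(A\otimes B)=\mathrm{Hom}_{\mathrm{Op}}(\omega_\kappa,A\otimes B).\tag{5}$$
So $DA=\operatorname{cohom}(\omega_\kappa,A)$. Since $\omega_\kappa$ is cofibrant, $\eta_A$ represents the biduality map in $\mathcal H(\mathbb F)$.

### 3.3 Koszul complexes

For a morphism $p$, let $C_p$ be the complex of equivariant families $\varphi(q,r)\in K_r$, indexed by $(q,r)\in\mathrm{Fact}(p)$, with differential
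$$(\delta\varphi)(q,r)=\int_{(e,r')\in\mathrm{Fact}(r)}\kappa_e\,\varphi(qe,r').$$

**Proposition 3.2.** *For any fixed twist $L$, the following are equivalent.*

1. *$\eta_A$ is a quasi-isomorphism for all finite $L$-operads $A$.*
2. *$\eta_A$ is a quasi-isomorphism for all finite $L$-modules $A$.*
3. *$C_p$ is acyclic for all non-invertible $p$.*

*Proof.* For an object $X$, let $S_X$ be the module $Z\mapsto k[\mathrm{Iso}(X,Z)]$, on which non-invertible morphisms act by zero. We show that each condition is equivalent to

$(*)$ $\quad\eta_{S_X}$ is a quasi-isomorphism for all $X$.

Clearly condition 2 implies condition 1.

*Condition 1 implies $(*)$.* Suppose $X$ has $n$ vertices, and put $E(v)=k[\mathrm{Aut}\,v]^{\oplus n}$. Consider the basis tensor of $E(X)$ whose $i$-th factor is the identity element of the $i$-th summand. Its $\mathrm{Aut}\,X$-orbit is free. Hence $S_X$ is a direct summand of the module underlying $\mathrm{triv}\,E$. Now use the naturality of $\eta$ for module maps.

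*$(*)$ implies condition 2.* Fix $Y$. The class of finite modules for which $\eta$ is a quasi-isomorphism at $Y$ is closed under shifts, summands and extensions. It contains every module that vanishes on all objects mapping to $Y$, and only finitely many isomorphism classes of objects map to $Y$.

Filter a finite module by the submodules supported in heights $\ge j$, for $j\le h(Y)+1$. The last submodule vanishes on all objects mapping to $Y$. Non-invertible morphisms act by zero on the successive quotients. So each quotient is the sum of a module vanishing on all objects mapping to $Y$ and finitely many modules supported on single isomorphism classes. The latter are finite extensions of shifts of summands of the $S_X$. Hence the class contains every finite module.

*$(*)$ is equivalent to condition 3.* All $\kappa_r$ act by zero on $S_X\otimes DS_X$, and the regular representation is self-dual. So $DS_X\cong P:=\mathbb F^M(X,-)$, with zero differential. We have $DP(X)=P(X)^*=S_X(X)^{**}$, and $\eta$ is an isomorphism at $X$.

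For $Y\not\cong X$ we have $S_X(Y)=0$, so we must decide when $DP(Y)$ is acyclic. Let $J=\mathbb F^L(-,Y)^*$. By the Yoneda lemma and (4),
$$DP(Y)^*=\underline{\mathrm{Hom}}(DP,J)=\Gamma(P\otimes J),\qquad (P\otimes J)(Z)=\bigoplus_{X\xrightarrow{r}Z\xrightarrow{q}Y}M_r\otimes L_q^* .$$
An element of $K_e$ maps the summand $(q,r)$ into the sum of the summands $(q',er)$ with $q'e=q$. So $P\otimes J$ splits according to the composite $p=qr$.

Fix $p$ and a basis vector $u$ of the summand $(p,\mathrm{id}_X)$. For $qr=p$, send $\lambda\in K_r$ to the $(q,r)$-component of $\lambda u$. This is an isomorphism $K_r\to M_r\otimes L_q^*$ of degree $|u|$. We have $\mu(\lambda u)=(\mu\lambda)u$. So under these isomorphisms, the component of $\mu\in K_e$ from $(q'e,r)$ to $(q',er)$ is left multiplication by $\mu$.

By Fubini, the $p$-summand of $\Gamma(P\otimes J)$ is therefore a shift of $C_p$. As $X\not\cong Y$ vary, $p$ runs over all non-invertible morphisms. ∎

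Call a twisting datum *Koszul* if it satisfies condition 3. By Lemma 2.1 and Proposition 3.2, $\omega_\kappa$ is dualizing if and only if $(K,\kappa)$ is Koszul.

## 4. Koszul data and spheres

For non-invertible $p$, let $\Omega_p^n$ be the space of invariant $k$-valued functions on $\mathrm{Ch}_n(p)$, placed in degree $-n$. Put
$$(\partial\varphi)(p_1,\dots,p_{n+1})=\sum_{i=1}^n(-1)^i\varphi(p_1,\dots,p_ip_{i+1},\dots,p_{n+1}).$$
This is the augmented cochain complex of $\Delta_p$, reindexed, so
$$H^n(\Omega_p)=\widetilde H^{n-2}(\Delta_p;k).$$
For invertible $p$, put $\Omega_p=k$ in degree zero.

Given a twisting datum and a chain $c=(p_1,\dots,p_n)$, write $\kappa_c=\kappa_{p_1}\cdots\kappa_{p_n}$. Define
$$\theta_p:\Omega_p\to K_p,\qquad\theta_p(\varphi)=\int_{c\in\mathrm{Ch}_n(p)}\varphi(c)\,\kappa_c .$$
For invertible $p$, let $\theta_p$ be the given identification $k=K_p$.

The $i$-th face functor $\mathrm{Ch}_{n+1}(p)\to\mathrm{Ch}_n(p)$ has homotopy fibres $\mathrm{Ch}_2(p_i)$. So Fubini and (T3) give $\theta_p\partial=0$.

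**Proposition 4.1.** *A twisting datum is Koszul if and only if every $\theta_p$ is a quasi-isomorphism.*

*Proof.* Let $p$ be non-invertible. Let $\Omega_p^+$ consist of the invariant functions on factorizations $p=q\,p_1\cdots p_n$, where $n\ge0$, the $p_i$ are non-invertible, and $q$ is arbitrary. Give it the differential
$$(\partial\varphi)(q;p_1,\dots,p_{n+1})=\varphi(qp_1;p_2,\dots,p_{n+1})+\sum_{i=1}^n(-1)^i\varphi(q;\dots,p_ip_{i+1},\dots).$$
Separating invertible from non-invertible $q$ exhibits $\Omega^+_p$ as a shifted cone of the identity of $\Omega_p$. So $\Omega_p^+$ is acyclic.

An element of $\Omega_p^+$ is an equivariant family of elements $\varphi(q;-)\in\Omega_r$, indexed by $(q,r)\in\mathrm{Fact}(p)$. Applying $\theta_r$ to each of them defines $\Theta:\Omega_p^+\to C_p$. This is a chain map: it kills the terms with $i\geq 1$, and by Fubini it takes the first term to $\delta\Theta\varphi$.

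Filter both complexes by the subcomplexes of families supported where $\ell(q)\le j$. On the associated graded complexes, $\Theta$ is the direct sum, over the classes of $(q,r)$, of the maps $\theta_r$ restricted to $\mathrm{Aut}(q,r)$-invariants. The piece $j=0$ is $\theta_p$. In all other pieces $\ell(r)<\ell(p)$.

Suppose that $\theta_r$ is a quasi-isomorphism whenever $\ell(r)<\ell(p)$. Then $\theta_p$ is a quasi-isomorphism if and only if $\Theta$ is, that is, if and only if $C_p$ is acyclic. Induction on $\ell(p)$ finishes the proof. ∎

**Proposition 4.2.** *A Koszul twisting datum exists if and only if $\mathbb F$ is spherical, and it is then unique up to unique isomorphism. If $\mathbb F$ is spherical, a twisting datum is Koszul if and only if $\kappa_e\neq0$ for every indecomposable $e$.*

*Proof. Necessity.* Let $(K,\kappa)$ be Koszul. For indecomposable $e$, the complex $\Omega_e$ is $k$ in degree $-1$. So $\kappa_e\ne0$, and $K_e$ has degree $-1$.

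A chain of $p$ of length $\ell(p)$ is saturated, so $K_p$ has degree $-\ell(p)$. Since $\theta_p$ is a quasi-isomorphism, $\widetilde H^*(\Delta_p;k)$ is one-dimensional and lies in degree $\ell(p)-2$. Thus $\mathbb F$ is spherical.

*Existence.* Let $\mathbb F$ be spherical. For a chain $c$ of $p$, let $\langle c\rangle\in\Omega_p$ be the function $c'\mapsto|\mathrm{Iso}(c,c')|$. These functions, one for each isomorphism class, form a basis. For any twisting datum we have $\theta_p\langle c\rangle=\kappa_c$. By Fubini,
$$\partial\langle p_1,\dots,p_n\rangle=\sum_i(-1)^i\int_{(a,b)\in\mathrm{Ch}_2(p_i)}\langle p_1,\dots,a,b,\dots,p_n\rangle .\tag{6}$$
So concatenation of chains, with isomorphisms absorbed into an adjacent term, is an associative product $\Omega_q\otimes\Omega_r\to\Omega_{qr}$ satisfying the Leibniz rule. Put $K_p=H(\Omega_p)$. This is a line in degree $-\ell(p)$.

By (6), saturated chains are cocycles. We claim that *every saturated chain of $p$ has nonzero class*, and in particular has length $\ell(p)$. We argue by induction on $\ell(p)$.

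If $\ell(p)=1$ the claim is clear. If $\ell(p)=2$, then $\Delta_p$ consists of two points and $K_p=k^2/k(1,1)$, so both classes are nonzero.

Let $\ell(p)\ge3$. Then $\Delta_p$ is connected. Some saturated chain has nonzero class, because the chains of length $\ell(p)$ span $K_p$. Suppose that a saturated chain with nonzero class passes through the vertex $(q,r)$ of $\Delta_p$. Then the product of lines $K_q\otimes K_r\to K_p$ is nonzero. By induction, every saturated chain through $(q,r)$ has nonzero class. Two vertices joined by an edge lie on a common saturated chain, so the claim follows from connectedness.

By the claim, all products $K_q\otimes K_r\to K_{qr}$ are isomorphisms. We obtain a graded category $\mathbb F^K$. It is generated by the isomorphisms and the classes $\langle e\rangle$ of indecomposable morphisms.

Tensoring with $\mathrm{id}_Z$ induces equivalences on groupoids of chains, and so gives endofunctors $-\otimes Z$ and $Z\otimes-$ of $\mathbb F^K$. Let $e:X\to Y$ and $e':X'\to Y'$ be indecomposable. The groupoid $\mathrm{Ch}_2(e\otimes e')$ has two isomorphism classes and no nontrivial automorphisms. So (6) gives
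$$\langle e\otimes Y'\rangle\langle X\otimes e'\rangle=-\langle Y\otimes e'\rangle\langle e\otimes X'\rangle .$$
This is the graded interchange law on generators. Hence the endofunctors assemble into a graded bifunctor.

The associativity, unit and symmetry isomorphisms of $\mathbb F$ are natural for this bifunctor. Indeed, on generators and in one variable at a time, this is their naturality in $\mathbb F$. They satisfy the coherence axioms because they do so in $\mathrm{Iso}\,\mathbb F$. Thus $K$ is a twist.

Put $\kappa_e=\langle e\rangle$ for indecomposable $e$, and $\kappa_p=0$ otherwise. Conditions (T1) and (T2) are clear. If $\ell(p)=2$, the integral in (T3) is the class of $-\partial\langle p\rangle$, which is zero. For other $p$ all its terms vanish. Finally, $\theta_p$ induces the identity of $K_p$, so the datum is Koszul by Proposition 4.1.

*Uniqueness.* Let $(K',\kappa')$ be a twisting datum with $\kappa'_e\ne0$ for all indecomposable $e$. As shown above, every Koszul datum has this property. For saturated $c$ we have $\theta'_p\langle c\rangle=\kappa'_c\ne0$. So the maps $\theta'_p$ induce isomorphisms $K_p\to K_p'$. They respect composition and, by (T2), tensor products.

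For degree reasons $\kappa'_p=0$ unless $\ell(p)=1$, so these isomorphisms carry $\kappa$ to $\kappa'$. They are the only such isomorphisms, because the $\kappa_e$ generate. ∎

For spherical $\mathbb F$, let $(K_{\mathbb F},\kappa)$ be this datum and put $\omega_{\mathbb F}=\omega_\kappa$.

## 5. Proof of Theorem A

Co-closedness is Lemma 2.2. If $\mathbb F$ is spherical, then $\omega_{\mathbb F}$ is dualizing by Propositions 3.2 and 4.2.

For any $\omega$ and any $\mathbb V$-module $\Lambda$ of graded lines, we have
$$D_{\omega\otimes\Lambda}A=D_\omega A\otimes\Lambda,\qquad D_{\omega\otimes\Lambda}(B\otimes\Lambda)=D_\omega B .$$
These identify the biduality maps of $\omega$ and $\omega\otimes\Lambda$. So each $\omega_{\mathbb F}\otimes\Lambda$ is dualizing.

Conversely, let $\omega\in\mathcal H(\mathbb F)$, and assume only that $\eta_A$ is an isomorphism for all *untwisted* $A$. Take a finite minimal model $\omega=(TW,d)$. We first show that each $W(v)$ is a line.

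Let $E$ be the $\mathbb V$-module that is $k$ on the isomorphism class of $v$ and zero elsewhere. By Lemma 2.2,
$$B_0:=D_\omega(\mathrm{triv}\,0)=T0,\qquad B_1:=D_\omega(\mathrm{triv}\,E)=T(W\otimes E^*),$$
both with zero differential. The map $0\to E$ induces $B_1\to B_0$. This map is bijective at vertices of height $<h(v)$. At $v$ it is surjective with kernel $W(v)$.

On indecomposables, the induced map of quasi-free operads $D_\omega B_0\to D_\omega B_1$ is $W\otimes B_0^*\to W\otimes B_1^*$. It is therefore bijective in heights $<h(v)$, and hence also on the decomposable parts at $v$. We obtain an exact sequence of complexes
$$0\to D_\omega B_0(v)\to D_\omega B_1(v)\to W(v)\otimes W(v)^*\to0,$$
whose last term has zero differential. By assumption, the first term is acyclic and the second has homology $k$. So $\dim W(v)=1$.

Now $\omega\otimes W^*$ is quasi-free on $\mathbf 1$. By Lemma 3.1 it equals $\omega_\kappa$ for some twisting datum. This datum is Koszul, by Proposition 3.2 with trivial $L$. By Proposition 4.2, $\mathbb F$ is spherical and $\omega\cong\omega_{\mathbb F}\otimes W$. ∎

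## 6. Proof of Theorem B and the Corollary

Restriction $f^*$ is strong monoidal and preserves surjections and quasi-isomorphisms, so it is right Quillen. Let $\mathrm{Ind}$ denote left Kan extension along $\mathbb V_1\to\mathbb V_2$. The left adjoint $f_*$ sends a quasi-free operad on $W$ to a quasi-free operad on $\mathrm{Ind}\,W$, which is finite if $W$ is. By Lemma 2.1, the derived adjunction restricts to the categories $\mathcal H$.

By Theorem A, $D$ is an anti-equivalence between $\mathcal H(\mathbb F_i,L)$ and $\mathcal H(\mathbb F_i,K_iL^{-1})$. For $A$ and $C$ in these two categories, put
$$\langle A,C\rangle=[\omega_i,A\otimes C]=[DA,C].$$
This pairing is symmetric. By the Yoneda lemma, the functor $A\mapsto\langle A,-\rangle$ is fully faithful.

If $A$ has twist $K_f\cdot f^*L$, then $DA$ has twist $f^*(K_2L^{-1})$. So we may define
$$f_!=Df_*D,\qquad f^!=Df^*D,$$
with the sources and targets stated in the theorem. These functors are adjoint:
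$$[f^!B,A]=[DA,f^*DB]=[f_*DA,DB]=[B,f_!A].$$
Moreover,
$$\langle f_!A,C\rangle=[f_*DA,C]=[DA,f^*C]=\langle A,f^*C\rangle .\tag{7}$$
Hence, naturally in all variables,
$$\langle B\otimes f_!A,C\rangle=\langle f_!A,B\otimes C\rangle=\langle A,f^*B\otimes f^*C\rangle=\langle f^*B\otimes A,f^*C\rangle=\langle f_!(f^*B\otimes A),C\rangle .$$
This proves the projection formula.

Let $I$ be the monoidal unit. Then $\omega_i=DI$, so $f^!\omega_2=Df^*I=\omega_1$. The rest of statement 2 follows from $DD\cong\mathrm{id}$.

If $f$ reflects isomorphisms, then $f^*$ commutes with $\mathrm{triv}$, so $Qf_*=\mathrm{Ind}\,Q$. Let $A$ be finite and let $B$ be a finite model of $f_!A$. The cofibrant operads $DB$ and $f_*DA$ are weakly equivalent. Applying $Q$ gives $B^*\simeq\mathrm{Ind}(A^*)\cong(\mathrm{Ind}\,A)^*$. This proves statement 3. ∎

*Proof of the Corollary.* Internal cohoms in $\mathcal B$ and $\mathcal C$ are computed twist by twist, and both categories contain the untwisted objects. By §5, they both have dualizing objects exactly under the stated conditions. So the conditions are necessary. If they hold, choose dualizing objects in $\mathcal B$ and $\mathcal C$. The argument just given, with the pairings formed in these two categories, constructs the effective formalism. ∎

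## 7. Proof of Theorem C

A ULF morphism reflects isomorphisms. Indeed, if $fp$ is invertible, the factorizations $(p,\mathrm{id})$ and $(\mathrm{id},p)$ have isomorphic images. They are therefore isomorphic, so $p$ is invertible.

**Construction.** For $Y\in\mathbb F_2$, let $\Phi(Y)$ be the groupoid of pairs $z=(Z,\alpha:fZ\cong Y)$. For $q:Y'\to Y$, let $\mathrm{Lift}(q,z)$ be the groupoid of pairs
$$\big(z'=(Z',\alpha')\in\Phi(Y'),\ \ p:Z'\to Z\big)\quad\text{with}\quad\alpha\, f(p)=q\,\alpha'.$$
It is the homotopy fibre of $G(Z)\to G(Y)$ over $q$. Both groupoids are essentially finite, and both take tensor products to products.

Let $f_!A(Y)$ be the complex of equivariant families $(a_z\in A(Z))_{z\in\Phi(Y)}$. For $\lambda\in L_q$, put
$$(\lambda a)_z=\int_{(z',p)\in\mathrm{Lift}(q,z)}(\alpha^{-1}\lambda\alpha')\cdot a_{z'},\tag{8}$$
where $\alpha^{-1}\lambda\alpha'$ is regarded as an element of $(f^*L)_p$.

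If $q$ is invertible, then $\mathrm{Lift}(q,z)$ is contractible. So isomorphisms act by transport, and identities act as identities.

For $\lambda'\in L_{q'}$, the element $(\lambda(\lambda'a))_z$ is an integral over composable pairs of lifts of $q$ and $q'$. Composition maps the groupoid of such pairs to $\mathrm{Lift}(qq',z)$. Its homotopy fibre over a lift $p''$ is a homotopy fibre of $\mathrm{Fact}(p'')\to\mathrm{Fact}(fp'')$, and so is contractible. Hence $\lambda(\lambda'a)=(\lambda\lambda')a$.

Since $\Phi$ and $\mathrm{Lift}$ are multiplicative, $f_!A$ is an operad.

**Statement 1.** The functor $f_!$ preserves limits, filtered colimits, surjections and quasi-isomorphisms. So it is right Quillen, with a left adjoint $f^!$. The map
$$b\otimes a\longmapsto(\alpha^{-1}b\otimes a_z)_z$$
is a levelwise isomorphism $B\otimes f_!A\to f_!(f^*B\otimes A)$. It commutes with the action (8), because $(\alpha^{-1}\mu\alpha')(\alpha'^{-1}b)=\alpha^{-1}\mu b$ does not depend on the lift. This is the projection formula.

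Ward's admissibility [W, Definition 4.1] requires that $f$ be faithful and that:

* (a) if $f(p)=u\,f(r)$, then $u=f(s)$ for some $s$ from the target of $r$ to the target of $p$ (this is the form in which the axiom is used in [W, Lemma 4.3]);
* (b) each $\mathrm{Fact}(p)\to\mathrm{Fact}(fp)$ is essentially surjective.

By (a) and faithfulness, an isomorphism between the images of two factorizations lifts uniquely to an isomorphism of factorizations. So an admissible morphism is ULF. It has finite fibres because it is faithful.

Identify invariants with coinvariants by $a\mapsto\int_z[a_z]$. By Fubini, (8) becomes an integral over the lifts of $q$ with a given *source*. For admissible $f$, these lifts form an empty or contractible groupoid, again by (a) and faithfulness. So $q$ acts by its lift if there is one, and by zero otherwise. This is Ward's definition.

**Statement 2.** By induction on $n$, the morphism $f$ induces equivalences $\mathrm{Ch}_n(p)\simeq\mathrm{Ch}_n(fp)$. Since $f$ also has finite fibres, $\mathbb F_1$ is finite and spherical. The pullback of $(K_2,\kappa)$ is a twisting datum that is nonzero on indecomposables. By Proposition 4.2 it is the canonical datum of $\mathbb F_1$. So $K_f$ is trivial.

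Let $N$ be a $K_1$-operad. Invariant families $(x_v\in f_!N(v))$ correspond to invariant families $(y_w\in N(w))$, by $(x_v)_{(w,\alpha)}=y_w$. By (8) and Fubini along $G(w)\to G(v)$, we have $((\delta x)_v)_{(w,\alpha)}=(\delta y)_w$. Hence $\mathrm{MC}(f_!N)=\mathrm{MC}(N)$.

Together with the projection formula, this gives
$$\mathrm{MC}(f_!A\otimes B)=\mathrm{MC}(A\otimes f^*B).$$
Now apply (5). For finite $A$ we get $\mathrm{Hom}(Df_!A,B)=\mathrm{Hom}(f_*DA,B)$ for all $B$. For finite $B$ we get $\mathrm{Hom}(f^!DB,A)=\mathrm{Hom}(Df^*B,A)$ for all $A$. The Yoneda lemma gives both isomorphisms. Since $DA$ is cofibrant, the first identifies $f_!$ with the functor of Theorem B.

**Statement 3.** The two axioms in §2.1 are preserved by 2-fibre products, so the fibre product is a Feynman category. Its factorization groupoids are the 2-fibre products of the factorization groupoids, so $f'$ is ULF.

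The functor $g'$ induces equivalences $\Phi'(Y)\simeq\Phi(gY)$ and $\mathrm{Lift}'(q,z)\simeq\mathrm{Lift}(gq,g'z)$. So $f'$ has finite fibres, and (8) gives $g^*f_!\cong f'_!g'^*$.

If $\mathbb F_2$ and $\mathbb F_2'$ are spherical, then all four categories are, by statement 2. By (7),
$$\langle f^*g_!B,A\rangle=\langle B,g^*f_!A\rangle=\langle B,f'_!g'^*A\rangle=\langle g'_!f'^*B,A\rangle .$$
Hence $f^*g_!\cong g'_!f'^*$. ∎

## 8. Examples

### 8.1 Finite cubical categories are spherical

In a cubical Feynman category, the classes of saturated chains of a morphism $p$ of degree $n$ form an $S_n$-torsor, and concatenation is equivariant [KW2, §3.1]. So the saturated refinements of a chain with degrees $(n_1,\dots,n_m)$ form exactly one orbit of $S_{n_1}\times\dots\times S_{n_m}$. Thus $\Delta_p$ is the Coxeter complex of $S_n$, which is an $(n-2)$-sphere.

Suppose that factorizations have no nontrivial automorphisms, as in the graph examples of [W]. Then the odd category $\mathbb F^-$ of [KW1], with its generators as $\kappa$, is a twisting datum. By Proposition 4.2 it is the canonical one, and $D$ is the Feynman transform.

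Theorems B and C go beyond [W] already for cubical categories. For example, consider stable graphs whose edges are coloured by a finite set with at least two elements. Forgetting the colours is ULF but not faithful.

### 8.2 Properads are spherical but not cubical

Let $\mathbb P$ be the Feynman category of stable genus-graded properads. Its vertices have genus $g$, $m$ outputs and $n$ inputs, with $2g-2+m+n>0$. Its operations are the connected directed graphs without directed cycles. It is finite.

Let $p$ be a non-invertible morphism, with possibly disconnected graph $\gamma$. A factorization of $p$ is determined, up to unique isomorphism, by the set $S$ of edges contracted first. A set $S$ occurs exactly when $\gamma/S$ has no directed cycles, loops included.

Consider the order cone (compare [S], and see [St] for the link between properads and poset polytopes):
$$\sigma_\gamma=\{t\in\mathbb R^{\mathrm{Vert}(\gamma)}: t(a)\le t(b)\text{ for each edge }a\to b\}\big/\{\text{locally constant functions}\}.$$
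It is a pointed polyhedral cone. Its faces correspond to the sets $S_t$ of edges on which some $t\in\sigma_\gamma$ is constant.

Each $\gamma/S_t$ is acyclic, since $t$ increases strictly along its edges. Conversely, if $\gamma/S$ is acyclic, a strictly increasing function $t$ on it has $S_t=S$. So $\Delta_p$ is the barycentric subdivision of the boundary of a polytope, namely a cross-section of $\sigma_\gamma$. Hence $\mathbb P$ is spherical.

For the graph with edges $a\to c$, $a\to d$, $b\to c$, $b\to d$, this polytope is a quadrilateral. The morphism has $8\neq3!$ saturated chains, all of length $3$. So $\mathbb P$ is not cubical for any degree function.

Let $\Lambda$ be $k$ in degree $1$ at every vertex. For a two-vertex graph $e$, let $\kappa_e\in(\partial\Lambda)_e$ be the standard map $\Lambda\otimes\Lambda\to\Lambda$, with the vertex at which the edges start written first. The two proper factorizations of a connected three-vertex graph then give opposite Koszul signs, so (T3) holds. By Proposition 4.2, $K_{\mathbb P}=\partial\Lambda$. Up to shift, $D$ is Vallette's cobar construction [V] on the linear dual.

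### 8.3 From properads to modular operads

Let $\mathbb M$ encode stable modular operads. Its canonical twist $\mathfrak K$ is the determinant of the set of edges. Let $f:\mathbb P\to\mathbb M$ forget directions.

A two-vertex graph with $j$ parallel edges is indecomposable in $\mathbb P$, while its image has degree $j$. So $f$ is neither admissible nor degree-preserving, and its source is not cubical. Nevertheless the Corollary, with $\Pi$ the groupoid of all twists of $\mathbb M$, gives an effective six operations formalism.

Concretely, Theorem B assigns to each finite properad $A$ a modular operad $f_!A$, twisted by $\mathfrak K\cdot(\partial\Lambda)^{-1}$, with
$$H(f_!A)(g,N)\cong\bigoplus_{m+n=N}\mathrm{Ind}_{S_m\times S_n}^{S_N}H(A)(g;m,n).$$
Its Feynman transform is weakly equivalent to the modular envelope $f_*DA$ of the properadic cobar construction.

The inclusion of the genus zero part of $\mathbb M$ is ULF. By base change, the genus zero part of $f_!A$ is Ward's push-forward from dioperads to cyclic operads, applied to the genus zero part of $A$. So $f_!$ extends the functor underlying his generalized Drinfeld double [W, §9.2] to all genera.

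### 8.4 Two non-existence results

*Untwisted modular operads have no dualizing object.* Consider the graph with one vertex and two loops. Exchanging the loops acts by $-1$ on $\mathfrak K$. It is an even permutation of the flags, so it acts trivially on every coboundary. Hence $\mathfrak K$ is not a coboundary, and §5 applies.

*Props have no dualizing object in any twist.* To obtain a finite Feynman category, give each vertex an additive weight $w\ge1$ and at most $3w$ flags. Let $p$ be the horizontal composition of three vertices. Then $\Delta_p$ consists of three points, one for each pair that may be merged first. So the category is not spherical, and Theorem A applies.
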